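\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\db}{\overline d}
\newcommand{\En}{{\cal E}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{{\bf 1}}
\begin{document}
\title{Raman Scattering from Fractals. Exact Scaling Laws for the Coupling Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent $x$ of the frequency-averaged Raman coupling coefficient for scalar vibrations of percolators at threshold, in terms of the fractal dimension $D$ and the spectral dimension $\db$. An exact identity reduces bond-polarizability scattering to diffusion and gives $x=4-\db-2\db/D$. This is 1.29 in two dimensions and 1.62 in three, close to simulated slopes that had remained unexplained. For site percolation on the triangular lattice we prove this law without any scaling assumption. On the same lattice we prove that $x=15\db/91$ for dipole-induced-dipole scattering with the planar dipole propagator, and that random polarizabilities add a term with exponent $55\db/91$. For interactions of shorter range we prove bounds, and a scaling argument relates $x$ to a further static exponent, giving $37\db/91$ in two dimensions.
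\end{abstract}
\maketitle

\section{Introduction}

In a crystal, selection rules leave only a few vibrational modes Raman active. In a disordered solid all modes scatter, and the Stokes intensity is \cite{shuker}
\begin{equation}
I(\omega)=[n(\omega)+1]\,C(\omega)\rho(\omega)/\omega ,
\end{equation}
where $n$ is the Bose factor, $\rho$ the density of states and $C$ the coupling coefficient. On a fractal $\rho\propto\omega^{\db-1}$ \cite{ao}. It has proved much harder to decide whether $C\propto\omega^x$, and to find $x$.

The existing theories rest on the scaling of the strain carried by a mode \cite{bouk,acv}. For the dipole-induced-dipole (DID) mechanism in $d$ dimensions, and for its nearest-neighbor truncation (NNDID), Alexander, Courtens and Vacher \cite{acv} obtained
\begin{equation}
x_{DID}=(2\db/D)(\sigma+d)-3\db ,\qquad x_{NNDID}=2\db\sigma/D .
\label{acv}
\end{equation}
The index $\sigma$ is left undetermined, although a strong form of self-similarity would give $\sigma=1$. Simulations have been read both as supporting power laws of this kind \cite{stoll,terao} and as contradicting them \cite{montagna}.

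Viliani et al.\ \cite{viliani} compared several mechanisms on large percolators. For bond polarizability (BPOL) they found clean power laws, with slopes near 1.25 in two dimensions (2D) and 1.57 in three (3D). The DID spectra were curved, and fits to Eq.~(\ref{acv}) required values of $\sigma$ from 0.3 to 1.4. They concluded that the correct laws were still unknown. Later simulations \cite{pilla} confirmed the 3D BPOL slope, again without a theory.

In the present paper we derive such laws, with no adjustable index. For BPOL we use the spectral representation of anomalous diffusion \cite{gaa,mnf}, which to our knowledge has not been applied to this problem. In the plane we give complete proofs. They start from the arm exponents of percolation and from a recent theorem of Dankovi\'c, Markering, Miller and Yuan \cite{dmmy} on the resistance of critical clusters. The use of mass and resistance to control low-lying modes is borrowed from the theory of random walks \cite{bck}.

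In section II we define the model and relate BPOL to diffusion; section III collects the estimates needed for planar percolators; in section IV we state and prove the planar laws. In section V we treat the remaining cases by a scaling argument and compare with published data. The geometrical estimates are proved in the Appendix.

\section{The coupling coefficient and diffusion}

We use the model of Ref.~\cite{viliani}. The percolator $G$, of linear size $L$, consists of unit masses with one degree of freedom each, joined by unit springs, with free boundaries. Its dynamical matrix ${\bf D}$ is defined by
$$
\En(u)=(u,{\bf D}u)=\sum_{{\rm bonds}\ lm}(u_l-u_m)^2 ,
$$
and has normalized eigenvectors $e_\lambda$ with eigenvalues $\omega_\lambda^2$. The Raman amplitude of a mode is $C_\lambda=(p,e_\lambda)$, where
\begin{equation}
{\rm BPOL:}\quad p_l=\sum_m V_{lm}T(l-m),\qquad
{\rm DID:}\quad p_l=\sum_{m\in G}\alpha_l\alpha_mT(l-m).
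\end{equation}
Here $V_{lm}$ is 1 on bonds and 0 otherwise, and the $\alpha_l$ are the bare polarizabilities. NNDID keeps only nearest neighbors in the second sum.

The kernel $T$ is a derivative of the dipole propagator. If the propagator decays as $r^{-a}$, then $T(v)$ is $|v|^{-a-1}$ times a continuous odd function of the direction of $v$, not identically zero; we set $T(0)=0$. Planar electrostatics has $a=2$, while the propagator defined in Ref.~\cite{viliani} has $a=3$.

Let $\Ex$ be the average over realizations and $\langle F\rangle=\Ex F/\Ex|G|$ the average per unit mass. With $\Pi$ the projector on the modes having $\omega_\lambda\le\omega$, we put
\begin{equation}
N(\omega)=\langle{\rm Tr}\,\Pi\rangle=\int_0^\omega\!\rho\,d\omega',\qquad
M(\omega)=\langle\|\Pi p\|^2\rangle=\int_0^\omega\! C\rho\,d\omega' .
\end{equation}
Our statements concern $\overline C=M/N$, the mean of $C_\lambda^2$ over these modes. If $C$ is a power law, $\overline C$ has the same exponent. The length associated with $\omega$ is
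$$
\ell=\omega^{-2/d_w},\qquad d_w=2D/\db .
$$
We write $f\lesssim F$ if $f\le C_\varepsilon s^\varepsilon F$ for every $\varepsilon>0$, where $s$ is the largest length involved other than $L$, and $L$ is taken large first. We write $f\simeq F$ if the reverse also holds for large $s$. The letters $c,C$ without argument denote positive constants.

On a square or cubic lattice the bond vectors are plus or minus the basis vectors. Any odd function of them therefore coincides with a linear function $X$, so that $T(l-m)=X(l)-X(m)$ on every bond. We assume $X\ne0$, since otherwise there is no scattering. For BPOL it follows that, in every realization,
\begin{equation}
p={\bf D}X,\qquad C_\lambda=\omega_\lambda^2\,(X,e_\lambda).
\label{id}
\end{equation}

Consider the random walk with generator $-{\bf D}$. Its mean square increment of $X$ at time $\tau'$, summed over starting sites, is $2(X,(1-e^{-\tau'{\bf D}})X)$. Averaging over an exponentially distributed time of mean $\tau$, we obtain per unit mass $2K(\tau)$, where
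\begin{equation}
K(\tau)=\Big\langle\sum_\lambda\frac{\tau\omega_\lambda^2}{1+\tau\omega_\lambda^2}(X,e_\lambda)^2\Big\rangle
=\Big\langle\min_f\big[\|X-f\|^2+\tau\En(f)\big]\Big\rangle .
\label{K}
\end{equation}
The second form follows by minimizing mode by mode. The law of anomalous diffusion \cite{gaa} is
\begin{equation}
K(s^{d_w})\simeq s^2,\qquad d_w>2 .
\label{diff}
\end{equation}

This law determines $M$. Equations (\ref{id}) and (\ref{K}) give at once $M\le2\omega^4K(\omega^{-2})\lesssim\omega^4\ell^2$. For the converse, fix $\delta>0$ and let $\tau_j=\ell^{(1+j\delta)d_w}$. Split the sum for $K(\tau_1)$ into the modes with $\omega_\lambda^2>1/\tau_0$, those with $\omega_\lambda^2\le1/\tau_2$, and the rest. Term by term,
$$
K(\tau_1)\le2K(\tau_0)+2(\tau_1/\tau_2)K(\tau_2)+\tau_2^2M(\omega).
$$
The left side is of order $\ell^{2+2\delta}$. The first two terms on the right are of order $\ell^2$ and $\ell^{2+(4-d_w)\delta}$, and are negligible because $d_w>2$. As $\delta$ is arbitrary, $M\simeq\omega^4\ell^2$. Thus, in any dimension, Eq.~(\ref{diff}) and $N\simeq\omega^{\db}$ imply
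\begin{equation}
\overline C_{BPOL}(\omega)\simeq\omega^{\,4-\db-2\db/D}.
\label{bpol}
\end{equation}

\section{Mass and resistance of planar percolators}

We now occupy the sites of the triangular lattice independently with probability $1/2$. Distances are measured in the maximum norm of the lattice coordinates; $\Lambda_n(z)$ is the ball of radius $n$ about $z$, and $\Lambda_n=\Lambda_n(0)$. We take for $G$ the union of the clusters that are contained in $\Lambda_{4L}$ and have diameter at least $L$. On this lattice an odd bond kernel need not be linear, so we define BPOL by the linear kernel, that is, by Eq.~(\ref{id}).

We use the Russo-Seymour-Welsh (RSW), Harris and van den Berg-Kesten (BK) inequalities \cite{grimmett}, and two further results.

(a) Let $\pi_1(r,s)$ be the probability of an occupied path, or arm, from distance $r$ to distance $s$. Let $\pi_4(r,s)$ be that of four arms, alternately occupied and vacant, and write $\pi_j(s)=\pi_j(1,s)$. Then \cite{arms}
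$$
\pi_1(s)\simeq s^{D-2},\qquad D=91/48,\qquad \pi_4(s)\simeq s^{-5/4}.
$$
Moreover $\pi_j(r)\pi_j(r,s)$ is comparable to $\pi_j(s)$, and prescribing well separated landing zones for the arms costs only a constant factor \cite{sep}.

(b) There is an exponent $\zeta\in[3/4,4/3]$ with the following property (Ref.~\cite{dmmy}, Corollary 1.3 and Sec.~1.4). In the incipient infinite cluster \cite{kesten}, for all $\varepsilon,k>0$, the resistance between the origin and $\partial\Lambda_n$ lies outside $[n^{\zeta-\varepsilon},n^{\zeta+\varepsilon}]$ with probability $O(n^{-k})$.

We set $d_w=D+\zeta>2$ and $\db=2D/d_w$, which is the spectral dimension found in Ref.~\cite{dmmy}.

Every site of $G$ has an arm of length $L/2$. Conversely, a site of $\Lambda_{L/2}$ belongs to $G$ if it is joined to $\partial\Lambda_{2L}$ and a vacant circuit runs around $\Lambda_{4L}\setminus\Lambda_{3L}$. Hence $\Ex|G|$ is comparable to $L^2\pi_1(L)$. This vacant circuit costs a constant factor, and it is understood in all lower bounds on probabilities below.

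For $s=1,2,4,\dots$ divide the lattice into nested grids of boxes $B$ of side $s$, and let $kB$ be the concentric box of side $ks$. A {\it piece} of $B$ is a cluster of the configuration restricted to $5B$ that meets both $3B$ and the boundary of $5B$. For $L\gg s$ each site of $G\cap3B$ lies in a piece, and that piece lies in $G$. A subscript on $\En$ or on a norm restricts it to a region. We need five local quantities:
\begin{itemize}
\item $\mu_B$, the number of sites of $7B$ with an arm of length $s/100$;
\item $\nu_B$, the mass of the smallest piece (infinite if there is none);
\item $R_B$, the least number such that $(u_l-u_m)^2\le R_B\En_{7B}(u)$ for all $u$ and all $l,m$ in a common piece;
\item $g_B=\En(\phi_B)$, where $\phi_B$, with values in $[0,1]$, has least energy among the functions that vanish outside $3B$ and equal 1 at the sites of $B$ having an arm of length $s$;
\item $n_B(r)$, the number of boxes $b\subset B$ of side $r$ such that $3b$ meets two different pieces of $B$.
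\end{itemize}
Write $Z\preceq F$ if $(\Ex Z^q)^{1/q}\lesssim F$ for every $q$. For the polynomially bounded quantities used here, this means that $Z\le s^\varepsilon F$ with {\it overwhelming probability}: the exceptions are rarer than any power of $s$. Such bounds can be multiplied, and they survive a maximum over polynomially many boxes. In the Appendix we prove
\begin{equation}
\mu_B\preceq s^D,\quad \nu_B^{-1}\preceq s^{-D},\quad R_B\preceq s^\zeta,\quad
g_B\preceq s^{-\zeta},\quad n_B(r)\preceq(s/r)^{3/4}.
\label{geo}
\end{equation}

Let $Z_B\ge0$ depend only on the configuration in $21B$, and let a prime restrict a sum to the boxes for which $7B$ meets $G$. Then, uniformly for $s\le16L$,
\begin{equation}
\Big\langle{\sum_B}'Z_B\Big\rangle\lesssim s^{-D}\max_B\Ex Z_B .
\label{box}
\end{equation}
Indeed there are $O(L^2/s^2)$ candidate boxes. If $s\le L/100$, each needs an arm starting outside $21B$, which is independent of $Z_B$ and has probability at most $C\pi_1(L)/\pi_1(s)$. For larger $s$ this factor is of order one.

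Next we bound the amplitude of low modes. By monotonicity in $\omega$ we may take $\ell$ to be a power of 2. Let $B$ have side $\ell$ and let $l\in G\cap3B$. Comparing $u_l$ with the values of $u$ on the piece of $l$ gives
\begin{equation}
u_l^2\le\frac{2\|u\|^2_{5B}}{\nu_B}+2R_B\En_{7B}(u)
\le\kappa_B\ell^{-D}Q_B(u),
\label{point}
\end{equation}
where $Q_B(u)=\|u\|_{7B}^2+\ell^{d_w}\En_{7B}(u)$ and $\kappa_B\preceq1$. If $u=\Pi u$, then $\sum_BQ_B(u)\le C\|u\|^2$. With $\one$ denoting an indicator function, we obtain
\begin{equation}
\|\Pi\one_l\|^2\le C\kappa_B\ell^{-D}.
\label{diag}
\end{equation}

For a converse, let $B$ have side $t$, a power of 2 close to $\ell^{1+\delta}$, and take $\varepsilon\ll\delta$. Call $B$ regular if $\mu_B\le t^{D+\varepsilon}$, $g_B\le t^{-\zeta+\varepsilon}$, and $\kappa\le\ell^\varepsilon$ for all boxes of side $\ell$ in $3B$. This has overwhelming probability.

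For a regular $B$ and a piece $P\subset G$, put $u=\phi_B\one_P$, so that $\|u\|^2\le\mu_B$ and $\En(u)\le g_B$. The function $u-\Pi u$ has energy at most $g_B$ and squared norm at most $\ell^{d_w}g_B$. By Eq.~(\ref{point}) its square on $3B$ is at most $2\ell^{\zeta+\varepsilon}t^{-\zeta+\varepsilon}$, which is below $1/16$ for large $\ell$. Thus $(\Pi u)_l\ge3/4$ for $l\in P\cap B$, while $(\Pi u)_m\le1/4$ for $m\in G\cap3B$ outside $P$. The Schwarz inequality gives
\begin{equation}
\|\Pi\one_l\|^2\ge\tfrac14t^{-D-\varepsilon},\qquad
\|\Pi(\one_l-\one_m)\|^2\ge\tfrac14t^{-D-\varepsilon}.
\label{low}
\end{equation}
Summing Eqs.~(\ref{diag}) and (\ref{low}) over $l$ with the help of Eq.~(\ref{box}), we recover the expected normalization
\begin{equation}
N(\omega)\simeq\ell^{-D}=\omega^{\db}.
\label{dos}
\end{equation}

\section{Exact results on Raman coupling coefficients}

For the percolator of section III the following statements hold as $\omega\to0$.
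\begin{itemize}
\item ($i$) BPOL obeys Eq.~(\ref{bpol}).
\item ($ii$) For DID with all $\alpha_l=1$,
\begin{equation}
\overline C\simeq\omega^{15\db/91}\quad(a=2),\qquad
\overline C\lesssim\omega^{19\db/91}\quad(a=3).
\label{did}
\end{equation}
\item ($iii$) Let the $\alpha_l$ be independent of each other and of $G$, with mean 1 and variance $w>0$. For every $a\ge2$ the DID coefficient exceeds its value for $\alpha_l=1$ by
\begin{equation}
\Delta\overline C\simeq\omega^{55\db/91}.
\label{exc}
\end{equation}
\end{itemize}

{\it Proof of ($i$).} In view of Eq.~(\ref{dos}), only Eq.~(\ref{diff}) remains to be verified. For the upper bound we may take $X$ to be a lattice coordinate, since $K^{1/2}$ is a seminorm in $X$.

Consider the column of boxes $js\le X<(j+1)s$. On $G$, let $f_j=1$ where $X\ge js$, and elsewhere let $f_j$ be the maximum of $\phi_B$ over this column. The two prescriptions agree on $X=js$, and $f_j=0$ where $X<(j-1)s$. Up to an additive constant, $f=s\sum_jf_j$ therefore satisfies $|X-f|\le s$. At most two of the $f_j$ vary along any bond, and the energy of a maximum is at most the sum of the energies. Hence $\En(f)\le2s^2\sum'_Bg_B$, and Eqs.~(\ref{K}), (\ref{geo}) and (\ref{box}) give $K(s^{d_w})\lesssim s^2$.

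For the lower bound, let $S_B$ be the sum of $[X(l)-X(m)]^2$ over the pairs $l,m\in G\cap B$ that lie in a common piece. A given pair in $B\subset\Lambda_{L/2}$ is counted with probability at least $c\pi_1(s)\pi_1(L)$. Indeed it suffices that $l$ be joined to $\partial\Lambda_{2L}$, that $m$ be joined to $\partial(5B)$, and that an occupied circuit run around $5B\setminus3B$. Hence $\langle\sum_BS_B\rangle\gtrsim s^{D+2}$. On the other hand, for every $f$,
$$
S_B\le6\mu_B\|X-f\|_B^2+3\mu_B^2R_B\En_{7B}(f).
$$
By Eq.~(\ref{box}), the boxes with $\mu_B>s^{D+\varepsilon}$ or $R_B>s^{\zeta+\varepsilon}$ contribute negligibly to $\langle\sum_BS_B\rangle$. Summing over the others, with $f$ the minimizer in Eq.~(\ref{K}), gives $s^{D+2}\lesssim s^DK(s^{d_w})$. This proves ($i$).

{\it Upper bounds in ($ii$).} Put $\theta=2D-a-1$. For $r=1,2,4,\dots$ let $T_r$ be the part of $T$ with $r/2<|v|\le r$, and let $p^{(r)}$ be the corresponding part of $p$. Since $M^{1/2}$ is a seminorm in $p$, the parts can be estimated separately.

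For $r>\ell$ we use $\|p^{(r)}\|^2\le Cr^{-2a-2}\sum'_B\mu_B^3$, with boxes of side $r$. The average is $\lesssim r^{2\theta-2D}$. As $\theta<D$, these ranges together contribute $\lesssim\ell^{\theta-D}$ to $M^{1/2}$.

For $r\le s\le\ell$ and pieces $P,P'$ of a box $B$ of side $s$, define
\begin{equation}
J_B(P,P')=\sum_{l\in P\cap B}\ \sum_{m\in P'}T_r(l-m),\qquad
Y_B=\sum_{P\ne P'}|J_B(P,P')| .
\label{J}
\end{equation}
Taking absolute values of all terms gives $Y_B\le Cr^{-a-1}n_B(r)\max_b\mu_b^2$, the maximum being over the boxes $b\subset B$ of side $r$. Thus
\begin{equation}
\Ex Y_B^2\lesssim r^{2\theta}(s/r)^{2y}
\label{Y}
\end{equation}
holds with $y=3/4$. We keep $y$ general, because the rest of the argument needs only Eq.~(\ref{Y}) and $2y+\zeta\ge D$. The latter is true for $y=3/4$.

Mark one site $z_P$ in each piece. Because $T_r$ is odd, $2(p^{(r)},u)=\sum_{l,m}T_r(l-m)(u_l-u_m)$. We approximate this sum at scale $s$ by
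$$
F_s=\sum_B\ \sum_{P,P'\subset G}J_B(P,P')\,[u(z_P)-u(z_{P'})].
$$
Let $\hat B$ be the box of side $2s$ containing $B$. Each piece $P\subset G$ of $B$ lies in a piece $\hat P$ of $\hat B$, and $F_{2s}$ is obtained from $F_s$ by replacing $z_P$ with $z_{\hat P}$. The terms with $P=P'$ vanish in both. Therefore
\begin{align*}
|2(p^{(r)},u)-F_r|&\le Cr^{-a-1}{\sum_b}'\mu_b^2\,[R_b\En_{7b}(u)]^{1/2},\\
|F_s-F_{2s}|&\le2{\sum_B}'Y_B\,[R_{\hat B}\En_{7\hat B}(u)]^{1/2},\\
|F_\ell|&\le2{\sum_B}'Y_B\,[\kappa_B\ell^{-D}Q_B(u)]^{1/2}.
\end{align*}
Now $\|\Pi p^{(r)}\|$ is the supremum of $(p^{(r)},u)$ over normalized $u=\Pi u$. Such $u$ have $\En(u)\le\ell^{-d_w}$ and $\sum_BQ_B(u)\le C$. We apply the Schwarz inequality to each sum over boxes, take the supremum, and average with Eq.~(\ref{box}). There are $O(\ln\ell)$ scales, so
$$
\langle\|\Pi p^{(r)}\|^2\rangle\lesssim
\max_{r\le s\le\ell}\ell^{-d_w}s^{\zeta-D}r^{2\theta}(s/r)^{2y}
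=\ell^{-2D}r^{2\theta}(\ell/r)^{2y}.
$$
Adding the ranges, we find
\begin{equation}
M(\omega)\lesssim\ell^{\,2\max(\theta,y)-2D}.
\label{up}
\end{equation}
For $a=2$ we have $\theta=19/24>3/4$, so $\overline C\lesssim\ell^{-15/48}$. For $a=3$ we have $\theta<3/4$, so $\overline C\lesssim\ell^{-19/48}$. Since $\ell^{-1}=\omega^{48\db/91}$, these are the bounds in Eq.~(\ref{did}).

{\it Lower bound in ($ii$).} Let $a=2$, and let $B\subset\Lambda_{L/2}$ have side $t$ close to $\ell^{1+\delta}$. The difficulty is to exclude cancellations in
$$
(p,\phi_B)=\sum_{m\in G}W(m),\qquad W(m)=\sum_{l\in G}T(l-m)\phi_B(l).
$$
Let $B'$ be the translate of $B$ by $t$ times a fixed lattice vector, chosen so that $7B$ and $7B'$ are disjoint and $T(l-m)\ge ct^{-3}$ for $l\in3B$, $m\in5B'$. Then $W\ge ct^{-3}|G\cap B|$ on $5B'$.

Let $\Gamma$ be the outermost occupied circuit around $5B'\setminus3B'$, if there is one, and condition on $\Gamma$ and its exterior. This fixes $W$ and the part of $G$ on and outside $\Gamma$, while the interior remains unbiased. If $\Gamma\subset G$, an interior site $m$ belongs to $G$ exactly when it is joined to $\Gamma$.

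Let $A$ be the event that an occupied path joins $B'$ to $\partial(3B')$; its probability is at most $1-c$. By the Harris inequality, each event ``$m$ is joined to $\Gamma$'' has nonnegative covariance with $A$. For $m\in B'$ the event implies $A$, so the covariance is at least $c\pi_1(t)$. Conditionally, when $\Gamma\subset G$, we thus have
$$
\Ex|(p,\phi_B)|\ge{\rm Cov}\big((p,\phi_B),\one_A\big)\ge ct^{-3}|G\cap B|\,t^2\pi_1(t).
$$
For $l\in B$, the probability that $l\in G$ and $\Gamma\subset G$ is at least $c\pi_1(L)$. To see this, add to an arm from $l$ three events of constant probability: the existence of $\Gamma$, an occupied circuit of size $O(t)$ around both boxes, and a path from $B'$ that crosses both circuits.

Take a sublattice of boxes $B$ with spacing $4t$ and form $u=\sum_B\pm\phi_B$ on $G$, with the signs of the $(p,\phi_B)$. Then
$$
\langle(p,u)\rangle\gtrsim t^{D-3}=t^{\theta-D},\qquad
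\langle\|u\|^2\rangle\le1,\qquad \langle\En(u)\rangle\lesssim t^{-d_w}.
$$
Separating the modes below and above $\omega$ gives
$$
\langle(p,u)\rangle\le M^{1/2}+H^{1/2}\langle\En(u)\rangle^{1/2},\qquad
H=\Big\langle\sum_{\omega_\lambda>\omega}C_\lambda^2/\omega_\lambda^2\Big\rangle .
$$
The modes with $\omega_\lambda>1$ contribute $O(1)$ to $H$, because $p$ is bounded. Applying Eq.~(\ref{up}) at each scale below $\ell$ gives $H\lesssim\ell^{2\theta+\zeta-D}$, and this exponent is positive. The second term on the right is therefore $\lesssim t^{\theta-D}(\ell/t)^{(2\theta+\zeta-D)/2}$, which is negligible. Hence $M\gtrsim t^{2\theta-2D}$, and letting $\delta\to0$ completes ($ii$).

{\it Proof of ($iii$).} We have $\Pi p=\sum_{\{l,m\}}\alpha_l\alpha_m\chi_{lm}$, where $\chi_{lm}=T(l-m)\Pi(\one_l-\one_m)$. The variables $1$, $\alpha_l-1$ and $(\alpha_l-1)(\alpha_m-1)$ are orthogonal. The increase of $M$ is therefore exactly
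\begin{equation}
\Delta M=\Big\langle w\sum_l\Big\|\sum_m\chi_{lm}\Big\|^2+w^2\sum_{\{l,m\}}\|\chi_{lm}\|^2\Big\rangle .
\label{dM}
\end{equation}
We show that $\Delta M\simeq\ell^{3/4-2D}$. This gives Eq.~(\ref{exc}), since $D-3/4=55/48$.

For the lower bound, fix a lattice vector $v$, longer than a bond, with $T(v)\ne0$. For $l\in\Lambda_{L/2}$ require occupied arms from $l$ and from $l+v$ to distance $10t$, separated by a vacant path that crosses $\Lambda_{10t}(l)$. By (a) and RSW, both arms can be extended at constant cost to an occupied circuit around $\Lambda_{20t}(l)$, which we join to $\partial\Lambda_{2L}$. With probability at least $c\pi_4(t)\pi_1(L)/\pi_1(t)$, the two sites thus belong to $G$ but to different pieces of the box of side $t$ containing $l$.

The number of such pairs per unit mass is $\gtrsim t^{3/4-D}$, and a negligible part of them lie in irregular boxes. Inserting Eq.~(\ref{low}) in the last sum of Eq.~(\ref{dM}) and letting $\delta\to0$ gives $\Delta M\gtrsim\ell^{3/4-2D}$.

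For the upper bound it suffices to estimate $\langle\sum_l(\sum_m\|\chi_{lm}\|)^2\rangle$. Its square root is subadditive when the pairs are split into classes. By Eqs.~(\ref{box}) and (\ref{diag}), a range $r>\ell$ contributes $\lesssim r^{2D-2a-2}\ell^{-D}$. Together these ranges give $\lesssim\ell^{D-6}\le\ell^{3/4-2D}$.

A pair of range $r\le\ell$ is assigned the smallest scale $s\in[r,\ell]$ at which $l$ and $m$ lie in a common piece of the box containing $l$. If there is no such scale, we call it separated. For a box $B$ of side $s$, let $Z_B=\sum_{l\in B}(\sum_m|T_r(l-m)|)^2$, restricted to the pairs of class $s$. If $s>r$, these pairs lie in different pieces at scale $s/2$. Hence, and trivially if $s=r$,
$$
Z_B\preceq(s/r)^{3/4}r^{3D-2a-2}\le s^{3/4}.
$$
The same bound, with $s=\ell$, holds for the separated pairs. By Eqs.~(\ref{box}) and (\ref{diag}) they contribute $\lesssim\ell^{3/4-2D}$.

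For a pair of class $s$ we have $\|\Pi(\one_l-\one_m)\|^2\le R_BU_B$, where
$$
U_B=\sum_{\omega_\lambda\le\omega}\En_{7B}(e_\lambda)\le Cs^2,\qquad
\sum_BU_B\le C\omega^2\,{\rm Tr}\,\Pi .
$$
The boxes with $Z_BR_B>\ell^{3/4+\zeta+\varepsilon}$ are rarer than any power of $\ell$, and are negligible by the first inequality. By the second, the others contribute at most $C\ell^{3/4+\zeta+\varepsilon}\omega^2N\simeq\ell^{3/4-2D+\varepsilon}$. There are only $O(\ln^2\ell)$ classes, so ($iii$) follows.

\section{Discussion}

The three laws have different origins. BPOL measures diffusion. Planar DID measures the relative motion of whole regions of size $\ell$. Electrical disorder counts the $\ell^{3/4}$ contacts at which neighboring masses are connected only through distances of order $\ell$. The importance of unconnected neighbors was noticed in Ref.~\cite{viliani}.

The exponent in ($ii$) for $a=2$ is that of Eq.~(\ref{acv}) with $\sigma=1$, so we have proved this case of the proposal of Ref.~\cite{acv}. The same index does not describe BPOL, which coincides with NNDID on site percolators. There Eq.~(\ref{bpol}) corresponds to $\sigma=d_w-1-D/2$, about 0.93 in 2D and 1.54 in 3D. This accounts for the fitted values 0.89 and 1.40 of Ref.~\cite{viliani}, which lie on opposite sides of 1.

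For $a=3$ in the plane, with any nonzero electrical disorder, ($ii$) and ($iii$) give
$$
\omega^{55\db/91}\lesssim\overline C\lesssim\omega^{19\db/91}.
$$
Since $\zeta\ge3/4$ implies $x_{BPOL}\ge67\db/91$, the two mechanisms provably scale differently. We have not proved an exact exponent for this case, nor for DID in 3D or NNDID on bond percolators. For these we offer the following scaling argument, {\it which is not a proof}.

The value $y=3/4$ ignores the signs in Eq.~(\ref{J}), where each contact is weighted by its orientation. In $J_B^2$, two contacts a distance $h$ apart enter through the difference between the probabilities that two clusters link them in parallel and in crossed order. This difference decays as $h^{-2\Delta_a}$, where $\Delta_a$ is the dimension of the antisymmetric two-cluster operator of Couvreur, Jacobsen and Vasseur \cite{cjv}. Conformal field theory gives $\Delta_a=23/16$ in 2D, and simulation gives $1.438(4)$ in 2D and $2.262(10)$ in 3D \cite{tan}.

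The two clusters must also remain distinct from scale $h$ to scale $s$. This costs $(h/s)^{\Delta_s}$, with $\Delta_s=5/4$ in 2D and $1.857(2)$ in 3D \cite{tan}. For $r\approx1$ we therefore expect
$$
\Ex J_B^2\sim s^d\sum_{h=1,2,4,\dots}^{s}h^{d-2\Delta_a}(h/s)^{\Delta_s}\sim s^{2(d-\Delta_a)},
$$
the sum being dominated by $h\approx s$ in both dimensions. Replacing sites with blocks of side $r$ gives Eq.~(\ref{Y}) with $y=d-\Delta_a$.

With $\zeta=d_w-D$, the condition $2y+\zeta>D$ holds numerically in both dimensions. We assume that the amplitude above does not vanish, and that the trial functions $\phi_B\one_P$ realize this order of magnitude. Equation (\ref{up}) is then sharp, and
\begin{equation}
x=\db-\frac{2\db}{D}\max(2D-a-1,\ d-\Delta_a).
\label{gen}
\end{equation}
For NNDID on bond percolators only the second entry is present. In 2D, both NNDID and DID with $a=3$ should thus have $x=37\db/91$. For DID in 3D the first entry is larger, and we recover $\sigma=1$.

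Table I compares the formulas with the slopes of Ref.~\cite{viliani}.
\begin{itemize}
\item For BPOL the differences are 0.03 to 0.06, with nothing fitted. They exceed the quoted errors of 0.01, and correspond to effective values of $d_w$ of about 2.8 and 3.6, presumably because of the finite frequency range.
\item For DID in 3D, a later simulation of bond percolators \cite{pilla} gave a slope of about 0.2, close to the predicted 0.23.
\item The slopes of the other DID and NNDID spectra do not confirm Eq.~(\ref{gen}). Those spectra are curved, and slow convergence is expected: in 2D the term $h\approx1$ in $\Ex J_B^2$ is smaller than the leading one only by a factor $\omega^{18\db/91}\approx\omega^{0.26}$. The same factor makes $\Delta\overline C/\overline C$ vanish, in agreement with the observed merging of spectra with different electrical disorder.
\end{itemize}

In conclusion, the coupling coefficient at threshold has exact exponents, and they depend on the scattering mechanism. For BPOL the exponent is fixed by $D$ and $\db$ alone. For short-range interactions between unconnected masses the scaling argument requires one more static exponent. That prediction could be tested by computing $J_B$, without any vibrational calculation.

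\appendix*
\section{Proof of the geometrical estimates}

We prove Eq.~(\ref{geo}). The first two arguments adapt standard ones \cite{kesten,kiss}.

{\it Bounds on $\mu_B$ and $n_B$.} Let $Z$ count the boxes of side $r$ in $7B$ whose centers have a given arm event from distance $3r$ to distance $s/100$. One arm, with exponent $\eta=5/48$ and $r=1$, gives $\mu_B\le Z$. Four arms, with $\eta=5/4$, give $n_B(r)\le Z$.

Order $q$ distinct centers so that each $z_j$ is as far as possible from the set of preceding ones, and call this distance $d_j$. With $d_1=7s$ and $d_{q+1}=r$, the sequence is nonincreasing. For each $j$ take the annuli with radii $3d_{j+1}$ and $d_j/1000$ about $z_1,\dots,z_j$, omitting empty ones. Those of one level are disjoint, and those of later levels lie in their holes. By independence and (a), the probability that all $q$ centers are counted is
$$
\lesssim\prod_{j=1}^q(d_{j+1}/d_j)^{j\eta}=\prod_{j=1}^q(r/d_j)^\eta .
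$$
As $\eta<2$, the sums over $z_q,\dots,z_1$ each give at most $C_q(s/r)^{2-\eta}$. Coinciding centers give terms of lower order. Hence $Z\preceq(s/r)^{2-\eta}$.

{\it Bound on $\nu_B$.} Every piece crosses the ring of width $s/2$ around $3B$. It therefore crosses, the short way, one of the four rectangles forming that ring, say from left to right. Let $\gamma_1$ be the lowest occupied crossing of this rectangle, $\gamma_2$ the lowest one above it, and so on. There are $O(s)$ of them, and every crossing meets one. It suffices to show that, with overwhelming probability given $\gamma_k$, enough sites are attached to $\gamma_k$ within $5B$.

Given $\gamma_k$, the sites above it in the vertical strip containing the rectangle are unbiased. Complete them to an unbiased configuration with independent auxiliary sites. Let $t=s^{1-\delta}$, and choose $cs^\delta$ columns of width $t$, at least $20t$ apart and as far from the sides. In each, let $z$ be a highest site of $\gamma_k$ and consider two events:
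\begin{itemize}
\item an occupied circuit runs around $\Lambda_{6t}(z)\setminus\Lambda_{3t}(z)$;
\item at least $t^{D-\delta}$ sites in the first $t$ rows of the column above $z$ are joined, within the part of the column above $z$, to height $7t$ above $z$.
\end{itemize}
The number of sites so joined has mean $\gtrsim t^D$ by RSW, and second moment $\lesssim t^{2D}$ by the bound on $\mu$. By the second moment and Harris inequalities, both events occur with probability at least $t^{-o(1)}$.

When they do, the paths from these sites meet the circuit above $\gamma_k$. Following the circuit until it first meets $\gamma_k$ uses no auxiliary site. Different columns are independent, so all fail with probability at most $\exp(-s^{\delta-o(1)})$. Thus $\nu_B\ge s^{(1-\delta)(D-\delta)}$ with overwhelming probability.

{\it Bound on $R_B$.} We first transfer (b) to ordinary percolation. Fix a configuration in $\Lambda_n$ that joins the origin to a boundary site. By RSW, the exterior joins that site to $\partial\Lambda_{n'}$ with probability at least $n^{-C}\pi_1(n')$, for all large $n'$. The probability of this configuration in the incipient infinite cluster is therefore at least $n^{-C}$ times its ordinary probability.

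Take $n=s/2$. It follows that, with overwhelming probability, every $z\in5B$ with an arm of length $n$ has a resistance to $\partial\Lambda_n(z)$ between $n^{\zeta-\varepsilon}$ and $n^{\zeta+\varepsilon}$. This includes all sites of all pieces.

Let $\En_{7B}(u)=1$, let $h=s^{\zeta/2+\varepsilon}$, and let $z$ lie in a piece. The connected component of $z$ among the occupied sites with $|u-u_z|<h$ must reach $\partial\Lambda_n(z)$. Otherwise the function equal to $1-|u-u_z|/h$ on this component, and zero elsewhere, would have energy at most $h^{-2}$, contradicting the upper bound on the resistance.

Along a bond $u$ changes by at most $1\le h$. If $u$ varies by more than $3hk$ on a piece, we can therefore choose $k$ sites whose values differ pairwise by at least $2h$. Their components contain $k$ disjoint occupied paths of diameter at least $n$ in $7B$. By RSW and BK, such paths exist with probability at most $Ce^{-ck}$. Taking $k\approx s^\varepsilon$ gives $R_B\le Cs^{\zeta+4\varepsilon}$ with overwhelming probability.

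{\it Bound on $g_B$.} Divide $B$ into boxes $b$ of side $t\approx s^{1-\delta}$. Each has at most $\mu_b/\nu_b\preceq1$ pieces. In every such piece that contains a site of $B$ with an arm of length $s$, choose one such site $z$.

Let $\psi_z$ be the function of least energy that equals 1 at $z$ and vanishes on and outside $\partial\Lambda_n(z)$. With overwhelming probability all these functions have energy at most $n^{-\zeta+\varepsilon}$, and all $R_b\le t^{\zeta+\varepsilon}$. For $\varepsilon\ll\delta$ this forces $\psi_z\ge1/2$ on the piece of $z$. The function $\min(1,2\max_z\psi_z)$ is then admissible in the definition of $\phi_B$, and its energy is at most $4\sum_z\En(\psi_z)\le Cs^{-\zeta+2\delta+2\varepsilon}$. Since $\delta$ is arbitrary, $g_B\preceq s^{-\zeta}$.

\begin{table}
\caption{Exponents $x$, and slopes fitted in Ref.~\cite{viliani} for site and bond percolators. ``Proved'' refers to the formula on the triangular lattice. Numerical values use $\zeta=0.9826$ in 2D \cite{grass}, and $D=2.523$, $d_w=3.806$ in 3D \cite{three}.}
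\begin{ruledtabular}
\begin{tabular}{lcclcc}
Mechanism & $d$ & $x$ & Status & Site & Bond\\ \hline
BPOL & 2 & 1.29 & proved & 1.24 & 1.26\\
BPOL & 3 & 1.62 & from the diffusion law & 1.56 & 1.58\\
DID, $a=2$ & 2 & 0.22 & proved & -- & --\\
Electrical disorder term & 2 & 0.80 & proved & -- & --\\
DID, $a=3$ & 2 & 0.54 & scaling argument & 0.80 & 0.40\\
DID, $a=3$ & 3 & 0.23 & scaling argument & 0.41 & 0.30\\
NNDID, bond & 2 & 0.54 & scaling argument & -- & 0.40\\
NNDID, bond & 3 & 0.55 & scaling argument & -- & 0.30\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
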